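\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Optimal Complexity of Decentralized Constraint-Coupled Optimization Under a Necessary and Sufficient Growth Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimization of $\sum_i(f_i+g_i)(x_i)+h(\sum_iA_ix_i)$ over a network, where each $f_i$ is smooth and strongly convex and $g_i$ and $h$ may be nonsmooth. Li and Su proved that their algorithm NPGA converges linearly on a fixed undirected graph if $h$ is smooth, or if $g_i=0$ and $[A_1,\dots,A_n]$ has full row rank. We replace these hypotheses by quadratic growth of the dual function and give a two-clock primal-dual gradient algorithm (TPGA) for time-varying, possibly directed networks. Agent $i$ evaluates $O(\sqrt{\kappa_i}\log(1/\epsilon))$ gradients, where $\kappa_i$ is the condition number of $f_i$. It performs $O(\sqrt\kappa\log(1/\epsilon))$ matrix products, proximal steps on $h^*$ and mixing steps, where $\kappa$ is the dual condition number. We prove matching lower bounds for deterministic black-box algorithms in both cases of Li and Su. We also show that the growth condition is necessary for uniform linear convergence of TPGA and of every version of NPGA.
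\end{abstract}

\begin{IEEEkeywords}
Constraint-coupled optimization, linear convergence, quadratic growth, lower bounds, time-varying networks.
\end{IEEEkeywords}

\section{Introduction}
Let $n$ agents cooperate to solve
\begin{equation}\label{P}\tag{P1}
\min_{x_i\in\R^{d_i}}\ \sum_{i=1}^n\big(f_i(x_i)+g_i(x_i)\big)+h\Big(\sum_{i=1}^nA_ix_i\Big).
\end{equation}
Only agent $i$ has access to $f_i$, $g_i$ and $A_i\in\R^{p\times d_i}$, whereas $h$ is common to all. Resource allocation and vertical federated learning are typical instances. Li and Su \cite{npga}, extending \cite{dcpa}, proved linear convergence of the nested primal-dual gradient algorithm (NPGA) on a fixed undirected graph in two cases:
\begin{itemize}
\item Case I: all $g_i$ vanish and $A=[A_1,\dots,A_n]$ has full row rank;
\item Case II: $h$ is smooth.
\end{itemize}
They left time-varying graphs open. Their theorems also raise two questions.
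\begin{enumerate}
\item[(i)] Exactly which condition on \eqref{P} makes linear convergence possible?
\item[(ii)] How many oracle calls and communication rounds are then needed?
\end{enumerate}

On the first question, linear rates under metric subregularity or calmness are known for methods that solve local subproblems on a fixed graph \cite{gong,yuan}. These rates are not accelerated.

On the second, the best bounds we know for \eqref{P} are those of Li and Lau \cite{lilau}. Their method MiD2A is accelerated, but it needs a fixed undirected graph and loses logarithmic factors. Its gradient count also depends on the coupling; see Table~\ref{tab}. Yarmoshik et al.\ \cite{yarm} found the optimal complexity on fixed graphs when $g_i=0$ and the coupling is an affine equality. Mixed affine constraints are treated in \cite{mixed,cross}. For centralized problems with quadratic $g$, Condat et al.\ \cite{condat} obtain accelerated rates in three regimes where the dual is strongly convex. For consensus optimization, optimal methods on time-varying graphs are given in \cite{kovalev,lilin}.

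\begin{table}[t]
\caption{Complexities, divided by $\log(1/\epsilon)$. Here $\kappa_f=\max_i\kappa_i$, $\chi$ is the condition number of the network, and $\kappa$ is defined in Section~\ref{design} with $\nu=1$. The condition numbers used in the cited papers are at least as large. A tilde hides logarithms. The MiD2A row is the version in the summary table of \cite{lilau}, which also gives other trade-offs.}\label{tab}
\centering
\begin{tabular}{llllll}
\toprule
Method & Condition & Graph & $\nabla f_i$ & $A_i$, $A_i^\top$, $\prox_{h^*}$ & Rounds\\
\midrule
NPGA \cite{npga} & Case I & fixed & $\kappa+\chi$ & $\kappa+\chi$ & $\kappa+\chi$\\
NPGA \cite{npga} & Case II & fixed & $\kappa_f+\kappa\chi$ & $\kappa_f+\kappa\chi$ & $\kappa_f+\kappa\chi$\\
MiD2A \cite{lilau} & Cases I, II & fixed & $\tilde O(\sqrt{\kappa_f\kappa})$ & $\tilde O(\sqrt\kappa)$ & $\tilde O(\sqrt{\kappa\chi})$\\
\cite{yarm} & $g_i=0$, $Ax=b$ & fixed & $\sqrt{\kappa_f}$ & $\sqrt\kappa$ & $\sqrt{\kappa\chi}$\\
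TPGA & dual growth & fixed & $\sqrt{\kappa_i}$ & $\sqrt\kappa$ & $\sqrt{\kappa\chi}$\\
TPGA & dual growth & time-varying & $\sqrt{\kappa_i}$ & $\sqrt\kappa$ & $\chi\sqrt\kappa$\\
\bottomrule
\end{tabular}
\end{table}

Our contributions are the following.
\begin{enumerate}
\item[(i)] TPGA converges linearly whenever the dual function grows quadratically on the initial level set. This includes Cases I and II, mixtures of the two, and all problems with piecewise linear-quadratic $g_i$ and $h$, whatever the rank of $A$. Conversely, uniform linear convergence of TPGA or NPGA implies this growth (Theorem~\ref{necessity}).
\item[(ii)] TPGA attains the bounds in Table~\ref{tab} simultaneously, with no hidden logarithms, and it allows time-varying and directed networks (Theorem~\ref{main}).
\item[(iii)] The counts for all four oracles and for communication are optimal up to absolute constants, already in Cases I and II (Theorem~\ref{lower} and Remark~\ref{tight}).
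\end{enumerate}

\section{Preliminaries}
\emph{Notation.} Norms are Euclidean or spectral, $\iota_X$ is the indicator function of $X$, and $W_\infty=\frac1n\one\one^\top$. We write $x=(x_1,\dots,x_n)$, $F(x)=\sum_i(f_i+g_i)(x_i)$ and $\mathbf A=\mathrm{diag}(A_1,\dots,A_n)$. For $\bm v=(v_1,\dots,v_n)\in\R^{np}$, the mean and the disagreement are
\[
\bar v=\frac1n\sum_iv_i,\qquad
\|\bm v\|_\perp^2=\frac1n\sum_i\|v_i-\bar v\|^2=\frac1{2n^2}\sum_{i,j}\|v_i-v_j\|^2 .
\]
PLQ stands for piecewise linear-quadratic. The first lemma is standard; compare \cite{dl}.

\begin{lemma}\label{eb}
Let $\psi$ be proper, closed and convex, with minimum $\psi^*$ attained on a set $X$. Let $r,c,\rho>0$. Suppose that $\dist(\lambda,X)\le c\|\xi\|$ whenever $\xi\in\partial\psi(\lambda)$, $\|\xi\|\le\rho$ and $\psi(\lambda)\le\psi^*+r$. Put $t=\max\{c,2r/\rho^2\}$. Then $\psi(\lambda)-\psi^*\ge\dist^2(\lambda,X)/(8t)$ whenever $\psi(\lambda)\le\psi^*+r$.
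\end{lemma}
\begin{proof}
Let $\lambda'=\prox_{t\psi}(\lambda)$ and $\xi=(\lambda-\lambda')/t\in\partial\psi(\lambda')$. Then $\frac t2\|\xi\|^2\le\psi(\lambda)-\psi(\lambda')\le\psi(\lambda)-\psi^*\le r$, so $\|\xi\|\le\rho$. Hence $\dist(\lambda,X)\le(t+c)\|\xi\|\le2t\|\xi\|$, and the claim follows.
\end{proof}

\begin{lemma}[{\cite[10.22, 11.14, 12.30]{rw}, \cite{robinson}}]\label{plq}
Sums, conjugates and linear substitutions of proper convex PLQ functions are PLQ whenever they are proper. If a proper convex PLQ function $\psi$ has minimizers, then there are $c,\rho>0$ such that $\dist(\lambda,\arg\min\psi)\le c\|\xi\|$ for all $\xi\in\partial\psi(\lambda)$ with $\|\xi\|\le\rho$.
\end{lemma}

\section{Algorithm Design}\label{design}
The Lagrangian of \eqref{P} is $\cL(x,\lambda)=F(x)+\ip{\lambda}{Ax}-h^*(\lambda)$. We keep the standing assumptions of \cite{npga} on the costs and relax the one on the graph.

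\begin{assumption}\label{costs}
Each $f_i$ is $\mu_i$-strongly convex and $l_i$-smooth, with $\mu_i>0$. The functions $g_i$ and $h$ are proper, closed and convex, and $\cL$ has a saddle point.
\end{assumption}

\begin{assumption}\label{net}
Starting from any round, the agents can use $\tau$ communication rounds to multiply a vector of $\R^{np}$ by $W\otimes I_p$, where $W\one=\one$, $\one^\top W=\one^\top$ and $\|W-W_\infty\|\le\frac12$. The matrix $W$ may depend on the starting round.
\end{assumption}

\begin{remark}
On a fixed undirected graph whose Laplacian has condition number $\chi$, Chebyshev acceleration gives $\tau=O(\sqrt\chi)$ \cite{scaman}. For time-varying doubly stochastic weights with $\|W_t-W_\infty\|\le1-1/\chi$, we have $\tau=O(\chi)$.

Assumption~\ref{net} also holds on uniformly strongly connected directed networks with the column-stochastic weights of push-sum. Let $C_1,C_2$ be the products of the weights over two consecutive blocks of rounds. Put $R=\mathrm{diag}(C_1\one)^{-1}C_1$ and $W=R+C_2(I-R)$. The rows and columns of $W$ sum to one, and
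\[
W-W_\infty=(I-C_2)(R-W_\infty)+C_2(I-W_\infty).
\]
As the block length grows, the differences between the columns of such a product tend uniformly to zero, while its row sums stay bounded away from zero \cite{no}. Both terms therefore tend to zero.
\end{remark}

Let $x(\lambda)=\arg\min_x\{F(x)+\ip{\lambda}{Ax}\}$. We write the dual function with the sign that makes it convex:
\[
\phi(\lambda)=-\cL(x(\lambda),\lambda)=F^*(-A^\top\lambda)+h^*(\lambda),\qquad \partial\phi(\lambda)=\partial h^*(\lambda)-Ax(\lambda).
\]
Its minimum is $\phi^*$ and its set of minimizers is $\Lambda^*$. The unique solution of \eqref{P} is $x^*=x(\lambda^*)$, for any $\lambda^*\in\Lambda^*$.

\begin{definition}
The dual has \emph{quadratic growth on level $r$} with constant $\sigma>0$ if
\begin{equation}\label{QG}\tag{QG}
\phi(\lambda)-\phi^*\ge\frac\sigma2\dist^2(\lambda,\Lambda^*)\qquad\text{whenever }\phi(\lambda)\le\phi^*+r.
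\end{equation}
\end{definition}

\begin{proposition}\label{suff}
Under Assumption~\ref{costs}, \eqref{QG} holds on every finite level in each of the following situations.
\begin{enumerate}
\item[(i)] For some $\Sigma\succeq0$, the function $h^*(\lambda)-\frac12\lambda^\top\Sigma\lambda$ is convex and $\Sigma+\sum_{i:\,g_i=0}A_iA_i^\top/l_i\succeq\sigma I$.
\item[(ii)] All $g_i$ vanish, $h=\iota_{\{b\}}$, and $\sigma$ is the smallest nonzero eigenvalue of $\sum_iA_iA_i^\top/l_i$.
\item[(iii)] All $g_i$ and $h$ are PLQ. Here $\sigma$ may depend on the level.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:suff}.
\end{proof}

Case I is (i) with $\Sigma=0$. Case II is (i) with $\Sigma=I/l_h$, where $h$ is $l_h$-smooth. Part (iii) allows $\ell_1$ penalties, local polyhedral constraints and coupled linear inequalities together.

Fix $a>0$ and $\nu\ge1$ such that $\sum_iA_iA_i^\top/\mu_i\preceq a^2I$ and $n\|A_i\|^2/\mu_i\le\nu a^2$ for all $i$. Define
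\[
\kappa_i=l_i/\mu_i,\qquad\kappa=\max\{1,a^2/\sigma\}.
\]
The choice $a^2=n\max_i\|A_i\|^2/\mu_i$ permits $\nu=1$. The smallest valid $a$ permits some $\nu\le n$ and gives the condition number of the centralized problem.

We now change variables from $x_i$ to $\sqrt{\mu_i}\,x_i$ and from $\lambda$ to $a\lambda$. This is local, and each new oracle call costs one old call. From here on the problem is \emph{normalized}:
\begin{equation}\label{normal}
\mu_i=1,\qquad l_i=\kappa_i,\qquad\|A\|\le1,\qquad n\|A_i\|^2\le\nu,
\end{equation}
and \eqref{QG}, when assumed, holds with constant $1/\kappa$.

Let $\Mix$ be any operation on $\R^{np}$ that preserves the mean and satisfies
\begin{equation}\label{mix}
\|\Mix(\bm v)\|_\perp\le\frac1{20\sqrt\nu}\|\bm v\|_\perp .
\end{equation}
It may differ from call to call. By Assumption~\ref{net}, it can be carried out in $\tau_\nu\le\tau\lceil\log_2(20\sqrt\nu)\rceil$ rounds.

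The state of TPGA is a triple $(x,\bl,\bm u)$, of which agent $i$ stores $(x_i,\lambda_i,u_i)$. It is \emph{admissible} if $\bar u=Ax$ and $\bar\lambda\in\dom h^*$. For example, one may take any $x$, $u_i=nA_ix_i$ and $\lambda_i=\prox_{h^*}(0)$. The algorithm repeats the following \emph{epoch}, which has one integer parameter $m\ge1$. Put
\[
\eta=\frac1{64},\qquad K=128m,\qquad J_i=\lceil16\sqrt{\kappa_i}\rceil,\qquad\beta=\Big(\frac1{m^2}+\frac2m\Big)^{-1}.
\]
An epoch builds a piecewise constant path $x_i(t)$, $0<t\le1$, for each agent. It starts from
\[
y_i^0=z_i^0=x_i,\qquad\bm u^0=\bm u,\qquad\bl^{-1}=\bl^0=\Mix(\bl),\qquad\bm c^0=0,
\]
and runs two clocks.

\emph{Gradient clock of agent $i$.} Let $t_j=j^2/J_i^2$ and $\theta_j=t_j-t_{j-1}$ for $1\le j\le J_i$, with $t_0=0$. At time $t_{j-1}$ the agent computes
\[
\underline y_i^j=\frac1{t_j}\Big(\sum_{l=1}^{j-1}\theta_ly_i^l+\theta_jy_i^{j-1}\Big),\qquad\xi_i^j=\nabla f_i(\underline y_i^j)-\underline y_i^j .
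\]
At time $t_j$ it sets $y_i^j$ to the average of $x_i(t)$ over $(t_{j-1},t_j]$.

\emph{Dual clock.} For $1\le k\le K$, at time $(k-1)/K$ the agents compute
\begin{equation}\label{cupd}
\bm c^k=\Mix(\bm c^{k-1}+2\bl^{k-1}-\bl^{k-2}),\qquad\bm\pi^k=\bm c^k-\bm c^{k-1}.
\end{equation}
At time $k/K$ they set $z_i^k$ to the average of $x_i(t)$ over $(\frac{k-1}K,\frac kK]$ and compute
\begin{align}
\bm u^k&=\Mix\big(\bm u^{k-1}+n\mathbf A(z^k-z^{k-1})\big),\label{uupd}\\
\bm w^k&=\bm u^k+\frac1{m^2}\bl^0+\frac2m\Mix(\bl^{k-1}),\qquad\lambda_i^k=\prox_{\beta h^*}(\beta w_i^k).\label{lupd}
\end{align}

\emph{Primal path.} For $t\in(t_{j-1},t_j]\cap(\frac{k-1}K,\frac kK]$,
\begin{equation}\label{xupd}
x_i(t)=\arg\min_\zeta\Big\{g_i(\zeta)+\frac12\|\zeta\|^2+\ip{\xi_i^j+A_i^\top\pi_i^k}{\zeta}+\frac\eta{2\theta_j}\|\zeta-y_i^{j-1}\|^2+m\|\zeta-z_i^{k-1}\|^2\Big\}.
\end{equation}
This is one proximal step on $g_i$.

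\emph{Output.}
\[
x^+=\frac1K\sum_{k=1}^Kz^k,\qquad\bm u^+=\frac1K\sum_{k=1}^K\bm u^k,\qquad\bl^+=\frac1K(\bm c^K+\bl^K-\bl^{K-1}).
\]

In one epoch agent $i$ uses $J_i$ gradients, at most $J_i+K$ proximal steps on $g_i$, $2K$ products with $A_i$ or $A_i^\top$, and $K$ proximal steps on $h^*$. There are $3K+1$ calls of $\Mix$.

\begin{remark}
An epoch is an inexact step of the method of multipliers \cite{rock}, computed with the extrapolation of Chambolle and Pock \cite{cp} and with Nesterov's weights \cite{nesterov}. Giving each clock its own proximal term follows primal-dual sliding \cite{loz} and the multi-timescale method of Zhang and Jaillet \cite{zj}. Update \eqref{uupd} tracks $Az^k$, as in \cite{falsone}. Update \eqref{cupd} mixes the running sum of the multipliers and uses its increments as prices. This is a form of error feedback, which \cite{kovalev} applied to time-varying consensus. Together, \eqref{cupd} and \eqref{uupd} bound the network errors by the primal increments, so a fixed mixing accuracy suffices.
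\end{remark}

\section{Convergence Analysis}
Assumptions~\ref{costs} and \ref{net} and the normalization \eqref{normal} are in force. The potential of an admissible state is $\Psi=G+R+E^2$, where
\[
G=\phi(\bar\lambda)-\phi^*,\qquad R=\tfrac12\|x-x(\bar\lambda)\|^2,\qquad E^2=\|\bl\|_\perp^2+\|\bm u\|_\perp^2 .
\]
It does not depend on $m$. A subscript $+$ refers to the output of an epoch.

\subsection{One Epoch}
Since $\Mix$ preserves means, induction gives
\begin{equation}\label{means}
\bar u^k=Az^k,\qquad\bar c^k=\sum_{j=1}^k\bar\lambda^j-(\bar\lambda^k-\bar\lambda^{k-1}),\qquad\bar\lambda^+=\frac1K\sum_{k=1}^K\bar\lambda^k .
\end{equation}
In particular the output is admissible. Define
\[
Z^2=\sum_{k=1}^K\|z^k-z^{k-1}\|^2,\qquad\Omega^2=\sum_{k=1}^K\|\bm w^k\|_\perp^2,\qquad C^2=\sum_{k=1}^K\|\bm c^k\|_\perp^2 .
\]

\begin{lemma}\label{disagree}
We have $\Omega\le\frac23(E+Z)$, $\sqrt\nu\,C\le\frac m{15}(E+Z)$ and $E_+^2\le\eta^2(E^2+Z^2)$.
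\end{lemma}
\begin{proof}
See Appendix~\ref{app:disagree}.
\end{proof}

Let $\cL_m(x',\lambda')=\cL(x',\lambda')-\frac1{2m^2}\|\lambda'-\bar\lambda\|^2$ and $\phi_m(\lambda')=\phi(\lambda')+\frac1{2m^2}\|\lambda'-\bar\lambda\|^2$, where $\bar\lambda=\bar\lambda^0$ is the input mean.

\begin{lemma}\label{epoch}
For all $x'\in\dom F$ and $\lambda'\in\dom h^*$,
\[
\cL_m(x^+,\lambda')-\cL_m(x',\bar\lambda^+)+8E_+^2\le\eta\|x'-x\|^2+\frac\eta{2m^2}\|\lambda'-\bar\lambda\|^2+\frac\eta4E^2 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:epoch}.
\end{proof}

\begin{lemma}\label{descent}
Let $\Gamma=\phi(\bar\lambda)-\min\phi_m$. Then $\|x-x^*\|^2\le4\Psi$ and
\[
\Psi_++\frac1{2m^2}\|\bar\lambda^+-\bar\lambda\|^2\le\Psi-\frac23(\Gamma+R+E^2).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:descent}.
\end{proof}

\subsection{Linear Convergence}
Let $(x^{(s)},\bl^{(s)},\bm u^{(s)})$ be the state after $s$ epochs, with potential $\Psi_s$. Let $m_s$ be the parameter of the $s$-th epoch.

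\begin{theorem}\label{main}
Start TPGA from any admissible state.
\begin{enumerate}
\item[(i)] The sequence $\Psi_s$ is nonincreasing. If $m_s$ is constant, then $\Psi_s\to0$ and $x^{(s)}\to x^*$.
\item[(ii)] If \eqref{QG} holds on level $\Psi_0$, then for any choice of the parameters
\[
\Psi_s\le\Big(1-\frac16\min\Big\{1,\frac{m_s^2}\kappa\Big\}\Big)\Psi_{s-1}.
\]
\item[(iii)] Under the hypothesis of (ii), let $m_s=\lceil\sqrt\kappa\rceil$ and $0<\epsilon\le\frac12$. After $\lceil6\ln(4/\epsilon)\rceil$ epochs, $\|x^{(s)}-x^*\|^2\le\epsilon\Psi_0$. The costs for agent $i$ are as follows, with absolute constants:
\[
\begin{array}{ll}
O(\sqrt{\kappa_i}\log(1/\epsilon))&\text{gradients of }f_i,\\
O((\sqrt{\kappa_i}+\sqrt\kappa)\log(1/\epsilon))&\text{proximal steps on }g_i,\\
O(\sqrt\kappa\log(1/\epsilon))&\text{products with }A_i,A_i^\top\text{ and proximal steps on }h^*,\\
O(\tau_\nu\sqrt\kappa\log(1/\epsilon))&\text{communication rounds}.
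\end{array}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Monotonicity follows from Lemma~\ref{descent}. Consider one epoch, and let $\varrho=\dist(\bar\lambda,\Lambda^*)$. Evaluate $\phi_m$ on the segment from $\bar\lambda$ to its projection onto $\Lambda^*$. By convexity,
\begin{equation}\label{gamma}
\Gamma\ge\max_{0\le\theta\le1}\Big(\theta G-\frac{\theta^2\varrho^2}{2m^2}\Big)\ge\frac12\min\Big\{G,\frac{m^2G^2}{\varrho^2}\Big\}
\end{equation}
whenever $G>0$. Under \eqref{QG}, the bound $G\le\Psi_0$ gives $\varrho^2\le2\kappa G$. Hence $\Gamma\ge\frac14\min\{1,m^2/\kappa\}G$, and Lemma~\ref{descent} proves (ii). Part (iii) follows from (ii), the bound $\|x-x^*\|^2\le4\Psi$, and the cost of an epoch.

It remains to prove convergence in (i). Summing Lemma~\ref{descent} over the epochs gives $\sum_s(\Gamma_s+R_s+E_s^2)<\infty$ and $\sum_s\|\bar\lambda^{(s+1)}-\bar\lambda^{(s)}\|^2\le2m^2\Psi_0$. By the Cauchy--Schwarz inequality, $\varrho_s\le\varrho_0+m\sqrt{2s\Psi_0}$. If $\Psi_s$ had a positive limit, then $G_s$ would have the same limit. By \eqref{gamma}, $\Gamma_s$ would then be at least a positive multiple of $1/s$ for large $s$, which contradicts summability.
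\end{proof}

\begin{remark}\label{unknown}
Linear convergence does not require knowledge of $\kappa$, since (ii) holds for every $m$. One can also let $m_s$ be the largest power of two dividing $s$, in the spirit of \cite{luby}. Among the first $S$ epochs, $\lfloor S/2^j\rfloor$ have $m_s\ge2^j$, and $\sum_{s\le S}m_s\le S(1+\log_2S)$. Thus $S=O(\sqrt\kappa\log(1/\epsilon))$ epochs suffice, and the last two counts in (iii) grow only by a factor $O(\log S)$. The first two counts do not remain optimal under this schedule.
\end{remark}

\subsection{Necessity of the Growth Condition}
Error bounds are known to be necessary for uniform linear convergence of many fixed-point iterations \cite{ltt}. In our setting the resulting condition is exactly \eqref{QG}.

\begin{theorem}\label{necessity}
Let $r>0$, $c_0\ge1$ and $0<q<1$.
\begin{enumerate}
\item[(i)] Suppose that TPGA with a constant parameter $m$ satisfies $\Psi_s\le c_0q^s\Psi_0$ for all $s$, from every admissible state with $\Psi_0\le r$. Then \eqref{QG} holds on level $r$ with $\kappa=c_0m^2/(1-\sqrt q)^2$.
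\item[(ii)] Let $\mathcal T$ be the iteration map of any version of NPGA, as recalled in Appendix~\ref{app:npga}. Suppose that $\dist(\mathcal T^k\zeta,\Fix\mathcal T)\le c_0q^k\dist(\zeta,\Fix\mathcal T)$ for all $k$ and for every state $\zeta$ whose local multipliers all equal some $\lambda$ with $\phi(\lambda)\le\phi^*+r$. Then \eqref{QG} holds on level $r$ for some $\sigma>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $\phi(\lambda)\le\phi^*+r$ and start from $(x(\lambda),\one\otimes\lambda,\one\otimes Ax(\lambda))$. Then $\Psi_0=\phi(\lambda)-\phi^*$. By Lemma~\ref{descent},
\[
\sum_{s\ge0}\|\bar\lambda^{(s+1)}-\bar\lambda^{(s)}\|\le\sum_{s\ge0}m\sqrt{2\Psi_s}\le\frac{m\sqrt{2c_0\Psi_0}}{1-\sqrt q}.
\]
So $\bar\lambda^{(s)}$ converges, and its limit lies in $\Lambda^*$ because $\phi$ is closed. The right-hand side therefore bounds $\dist(\lambda,\Lambda^*)$, which is the claim. Part (ii) is proved in Appendix~\ref{app:npga}.
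\end{proof}

By Theorems~\ref{main}(ii) and \ref{necessity}(i), on each individual problem the least $m$ for which $\Psi_s\le(5/6)^s\Psi_0$ holds from all states with $\Psi_0\le r$ is $\Theta(\sqrt\kappa)$. Here $\kappa$ is computed from the best growth constant on level $r$.

\section{Lower Bounds}
A \emph{black-box algorithm} is deterministic and follows a finite schedule of steps, fixed in advance and independent of the dimensions. A step is either a communication round, with arbitrary messages, or an oracle step. In an oracle step each agent makes at most one call, and all calls are of the same kind. The four kinds are $\nabla f_i$, a proximal step on $g_i$, a product with $A_i$ or $A_i^\top$, and a proximal step on $h^*$. Query points, step-sizes and local computation are unrestricted. At the end, agent $i$ outputs $\hat x_i$. We write $N_f,N_g,N_A,N_h,N_c$ for the numbers of steps of the five kinds.

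Let $S_1,S_2$ be disjoint sets of $n_0$ agents each. Suppose that information cannot pass from $S_1$ to $S_2$ in fewer than $\Delta$ consecutive rounds, and let $\nu\ge n/(2n_0)$. For $\kappa_f,\kappa\ge2$, consider the normalized problems satisfying Assumption~\ref{costs} with $\kappa_i\le\kappa_f$ and $0\in\dom h^*$. We use two subclasses:
\begin{itemize}
\item $\mathcal P_{\rm I}$, defined for $\kappa\ge\kappa_f$: all $g_i$ vanish and $AA^\top\succeq(\kappa_f/\kappa)I$;
\item $\mathcal P_{\rm II}$: $h$ is $\kappa$-smooth.
\end{itemize}
By Proposition~\ref{suff}, both satisfy \eqref{QG} with constant $1/\kappa$. On them, TPGA with a common $J_i$ is a black-box algorithm. Below, $\Psi_0$ is the potential of the zero state.

\begin{theorem}\label{lower}
There is $\epsilon_0>0$, depending only on $\kappa_f$ and $\kappa$, with the following property. Let $\epsilon\le\epsilon_0$, and let a black-box algorithm achieve $\|\hat x-x^*\|^2\le\epsilon\Psi_0$ on all of $\mathcal P_{\rm I}$, or on all of $\mathcal P_{\rm II}$. Then, for an absolute constant $c>0$,
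\[
N_f\ge c\sqrt{\kappa_f}\ln\frac1\epsilon,\qquad N_A,N_h\ge c\sqrt\kappa\ln\frac1\epsilon,\qquad N_c\ge c\Delta\sqrt\kappa\ln\frac1\epsilon .
\]
For $\mathcal P_{\rm II}$ we also have $N_g\ge c(\sqrt{\kappa_f}+\sqrt\kappa)\ln\frac1\epsilon$. All bounds except the one on $N_h$ remain valid if $h$ is given explicitly.
\end{theorem}

For linear-span algorithms on fixed graphs, bounds of this order on $N_f$, $N_A$ and $N_c$ were proved for affine coupling in \cite{yarm}. We use Nesterov's chain \cite{nesterov}, split between agents as in \cite{as,scaman}, together with a resisting oracle \cite{ny}.

\begin{proof}
\emph{Step 1: the chain.} Let $B$ be the total number of oracle calls and outputs that the schedule permits. For $\omega\ge2$, $M\in[\frac18,\frac14]$ and $v\in\R^{P+B}$, put
\[
\psi(v)=\frac1{2\omega}\|v\|^2+\frac M2\sum_{j=0}^{P-1}(v_j-v_{j+1})^2,\qquad v_0:=1 .
\]
We call the $j$-th summand link $j$, and the last $B$ coordinates padding. Let $q\in(0,1)$ solve $(1-q)^2=q/(M\omega)$. The stationarity equations show that the minimizer vanishes on the padding and has $v_j^*=(q^j+q^{2P+1-j})/(1+q^{2P+1})$ for $j\le P$. Consequently, for $j<P$,
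\begin{equation}\label{chain}
v_j^*\ge v_j^*-v_{j+1}^*\ge\tfrac12(1-q)^2q^j\ge\frac{2q^{j+1}}\omega,\qquad q\ge e^{-3/\sqrt\omega}.
\end{equation}
The last bound holds because $(\ln q)^2\le(1-q)^2/q\le8/\omega$. Also $\psi\ge0$ and $\psi(0)\le\frac18$.

\emph{Step 2: the instances.} Let $\Pi_1$ be the orthogonal projector onto the span of the vectors $e_j-e_{j+1}$ with $j<P$ odd. Define $\Pi_2$ likewise for even $j\ge2$. Agents outside $S_1\cup S_2$ have a scalar variable, $f_i=\frac12x_i^2$, $g_i=0$ and $A_i=0$. For $\mathcal P_{\rm I}$, put $M=(1-1/\kappa)/4$ and, for $i\in S_l$,
\[
A_i=\frac{\Pi_l+\sqrt{\kappa_f/\kappa}\,(I-\Pi_l)}{\sqrt{2n_0}},\qquad f_i(x_i)=\tfrac12x_i^\top\big(\Pi_l+\kappa_f(I-\Pi_l)\big)x_i,\qquad h^*(\lambda)=\frac M2(1-\lambda_1)^2 .
\]
For $\mathcal P_{\rm II}$, put $M=\frac14$ and, for $i\in S_l$,
\[
A_i=\frac I{\sqrt{2n_0}},\qquad f_i=\tfrac12\|\cdot\|^2,\qquad g_i=\iota_{\mathrm{Range}\,\Pi_l},\qquad h^*(\lambda)=\frac1{2\kappa}\|\lambda\|^2+\frac M2(1-\lambda_1)^2 .
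\]
For the bound on $N_h$ only, the agents of $S_2$ use $0$ in place of $\Pi_2$, and $M\|\Pi_2\lambda\|^2$ is added to $h^*$. Each instance belongs to its class and has
\[
\phi(\lambda)=\frac1{2\kappa}\|\lambda\|^2+\frac M2(1-\lambda_1)^2+M\|\Pi_1\lambda\|^2+M\|\Pi_2\lambda\|^2=\psi(\lambda)
\]
with $\omega=\kappa$. Moreover $\Psi_0\le\frac18$, and $\Pi_1x_i^*=-\Pi_1v^*/\sqrt{2n_0}$ for $i\in S_1$.

\emph{Step 3: the resisting oracle.} Express the dual space and the primal space of each agent in $S_1\cup S_2$ in separate orthonormal bases. This preserves the classes and $\Psi_0$. The adversary fixes basis vectors during the run, beginning with the first vector of the dual basis. Except in the instance for $N_h$, that vector determines $h$.

If a query has a component orthogonal to the fixed vectors of its space, the adversary normalizes that component and assigns it to a padding index not yet used in any space. There are enough such indices. If an answer needs further basis vectors, they are chosen orthogonal to those already fixed. The vectors of the chain coordinates are fixed in increasing order. Outputs are treated as queries. Every answer is then correct for any completion of the bases.

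The \emph{level} of a space is the number of its chain vectors that have been fixed. The level of the run is the maximum over the spaces. Queries and outputs vanish on all chain coordinates above the level of their space. Each oracle acts diagonally on the padding and couples only the pairs $(j,j+1)$ of the links that it holds. Thus the level of the run can rise from $j$ to $j+1$ only through an oracle holding link $j$. Unless stated otherwise, the adversary registers all queries of a step before answering any of them. A step then raises the level by at most one.

\emph{Step 4: counting.} Let $N$ be one of $N_A$, $N_g$, $N_h$, $\lfloor N_c/\Delta\rfloor$, and take $P=2N+4$. We claim that the final level is at most $2N+2$.
\begin{itemize}
\item For $N_A$: the level of the dual space rises only in product steps, by at most one each time. No primal space exceeds it by more than one.
\item For $N_g$, in $\mathcal P_{\rm II}$: every link $j\ge1$ is held only by the functions $g_i$.
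\item For $N_h$: every even link is held only by $h^*$.
\item For $N_c$: cut the run at rounds $\Delta,2\Delta,\dots$ into $N+1$ blocks. Within a block, no call from $S_2$ depends on a call from $S_1$ in the same block. The adversary first answers the calls that neither come from $S_1$ nor depend on such calls, and these include all calls from $S_2$. It then answers the rest. The first phase crosses only even links and the second only odd links. So the level is at most $2b$ after $b$ blocks.
\end{itemize}
All outputs therefore vanish on the coordinates $j=2N+3$ and $j+1$. Projecting onto $e_j-e_{j+1}$ and using \eqref{chain}, we obtain
\[
\|\hat x-x^*\|^2\ge n_0\cdot\frac{(v_j^*-v_{j+1}^*)^2}{4n_0}\ge\frac{q^{4N+8}}{\kappa^2}.
\]
Hence $4N+8\ge\frac13\sqrt\kappa\ln\frac1{\kappa^2\epsilon}$. For small $\epsilon$ this gives all the bounds involving $\kappa$.

\emph{Step 5: the bounds involving $\kappa_f$.} Take $p=1$ and $h=0$. Give every agent a scalar variable with a cost of half its square and with coefficient $n^{-1/2}$ in $A$. Give agent 1 a further block $v$, on which $A_1$ vanishes, with cost $\kappa_f\psi(v)$. Here $\omega=\kappa_f$ and $M=(1-1/\kappa_f)/4$. This cost is $1$-strongly convex and $\kappa_f$-smooth, and $\Psi_0=\frac12\|v^*\|^2\le\kappa_f/8$. Apply Step 3 to this block.

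If $f_1$ holds all links, the instance lies in both classes and the level is at most $N_f$. If the odd links are moved to $g_1$, the instance lies in $\mathcal P_{\rm II}$ and the level is at most $2N_g+1$. With $N=N_f$ or $N=N_g$ respectively, and $P=2N+4$, \eqref{chain} gives
\[
\|\hat x-x^*\|^2\ge(v_{2N+3}^*)^2\ge4q^{4N+8}/\kappa_f^2 .
\]
The conclusion follows as in Step 4.
\end{proof}

\begin{remark}\label{tight}
The oracle counts in Theorems~\ref{main} and \ref{lower} agree. The communication counts agree in the following settings, where we omit the factor $\log(1/\epsilon)$.
\begin{enumerate}
\item[(i)] \emph{Every fixed strongly connected graph}, with $\nu=n$. Take $n_0=1$ and let $\Delta$ be the diameter. Summing and broadcasting along shortest-path trees gives $\tau_\nu\le2\Delta$. The complexity is $\Theta(\Delta\sqrt\kappa)$.
\item[(ii)] \emph{Fixed graphs with parameter $\chi$}, with $\nu=\frac32$. On a path with $n=3n_0$, the outer thirds have $\Delta>n_0=\Theta(\sqrt\chi)$. The worst-case complexity is $\Theta(\sqrt{\chi\kappa})$.
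\item[(iii)] \emph{Time-varying connected graphs with parameter $\chi$}, with $\nu=\frac32$. Following \cite{kovalev}, take $n=3n_0$ and stars whose center cycles through the agents outside $S_1\cup S_2$. Then $\chi=n$. During any $n_0$ consecutive rounds, each center begins its round without the information, so $\Delta>n_0$. The worst-case complexity is $\Theta(\chi\sqrt\kappa)$.
\item[(iv)] \emph{Large $\nu=n/(2n_0)$.} Take an expander of constant degree $d$ with $\|W-W_\infty\|\le\frac12$ \cite{hlw}, active once every $\tau$ rounds. In $t=\lfloor\log_{d+1}\nu\rfloor$ activations, $S_1$ reaches at most $n/2$ agents, so some $S_2$ has $\Delta>t\tau$. The bound $O(\tau\sqrt\kappa\log2\nu)$ is therefore tight under Assumption~\ref{net}.
\end{enumerate}
\end{remark}

\section{Conclusion}
Quadratic growth of the dual characterizes uniform linear convergence of TPGA for \eqref{P}, and no version of NPGA converges uniformly linearly without it. Under this condition TPGA is optimal in every oracle and in communication, on fixed and on time-varying networks. The lower bounds do not cover randomized algorithms, and attaining all five bounds at once requires an estimate of $\kappa$. We have not optimized the numerical constants or tested the method experimentally.

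\appendices
\section{Proof of Proposition~\ref{suff}}\label{app:suff}
Replace each $f_i$ by its quadratic majorant
\[
\hat f_i(x_i)=f_i(x_i^*)+\ip{\nabla f_i(x_i^*)}{x_i-x_i^*}+\frac{l_i}2\|x_i-x_i^*\|^2,
\]
and let $\hat\phi$ be the new dual function. Conjugation reverses inequalities, so $\hat\phi\le\phi$. The functions $f_i$ and $\hat f_i$ have the same value and gradient at $x_i^*$. The two problems therefore have the same optimality conditions at $x^*$, which is the unique primal solution of both. Hence $\min\hat\phi=\phi^*$ and $\arg\min\hat\phi=\Lambda^*$. It thus suffices to prove \eqref{QG} for $\hat\phi$.

An agent with $g_i=0$ contributes to $\hat\phi$ a quadratic with Hessian $A_iA_i^\top/l_i$. In case (i), $\hat\phi$ is therefore $\sigma$-strongly convex. In case (ii), it is a quadratic with Hessian $\sum_iA_iA_i^\top/l_i$ that attains its minimum. In case (iii), it is PLQ, and Lemmas~\ref{plq} and \ref{eb} apply. \qed

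\section{Proof of Lemma~\ref{disagree}}\label{app:disagree}
Let $U^2=\sum_{k=1}^K\|\bm u^k\|_\perp^2$ and $Q^2=\sum_{k=0}^K\|\bl^k\|_\perp^2$. We repeatedly use \eqref{mix} and the triangle inequality for the $\ell^2$ norm over $k$.

By \eqref{normal}, $\|n\mathbf Az\|_\perp\le\sqrt\nu\|z\|$ for every $z$. So \eqref{uupd} gives $U\le\frac1{20}(E+U+Z)$, that is,
\[
U\le\tfrac1{19}(E+Z).
\]
All agents apply the same nonexpansive map in \eqref{lupd}, and $\beta\le m/2$. The pairwise formula for $\|\cdot\|_\perp$ therefore gives $\|\bl^k\|_\perp\le\frac m2\|\bm w^k\|_\perp$. Since $\|\bl^0\|_\perp\le E/20$,
\[
Q\le\frac E{20}+\frac m2\Omega,\qquad
\Omega\le U+\frac{\sqrt K}{m^2}\cdot\frac E{20}+\frac Q{10m}\le\frac{E+Z}{19}+\Big(\frac{\sqrt{128}}{20}+\frac1{200}\Big)E+\frac\Omega{20}.
\]
It follows that $\Omega\le\frac23(E+Z)$ and $Q\le\frac25m(E+Z)$.

Next, \eqref{cupd} and $\bl^{-1}=\bl^0$ give $C\le(C+3Q)/(20\sqrt\nu)$. Hence $\sqrt\nu\,C\le\frac3{19}Q\le\frac m{15}(E+Z)$. Finally,
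\[
\|\bl^+\|_\perp\le\frac{C+2Q}K\le\frac{E+Z}{128},\qquad\|\bm u^+\|_\perp\le\frac U{\sqrt K}\le\frac{E+Z}{128}.
\]
Therefore $E_+^2\le4(E^2+Z^2)/128^2=\eta^2(E^2+Z^2)$. \qed

\section{Proof of Lemma~\ref{epoch}}\label{app:epoch}
We use the identity $2\ip{b-a}{b-c}=\|b-a\|^2+\|b-c\|^2-\|a-c\|^2$ and the relation $1/K=\eta/(2m)$.

\emph{Primal steps.} Fix $i$ and omit this index on vectors. Let $\tilde f=f_i-\frac12\|\cdot\|^2$, which is convex and $\kappa_i$-smooth, and let $\tilde g=g_i+\frac12\|\cdot\|^2$. Optimality in \eqref{xupd} gives
\[
\tilde g(x(t))-\tilde g(x')+\Big\langle\xi^j+\frac\eta{\theta_j}(x(t)-y^{j-1}),x(t)-x'\Big\rangle+\big\langle A_i^\top\pi^k+2m(x(t)-z^{k-1}),x(t)-x'\big\rangle\le0 .
\]
Each inner product is a convex function of $x(t)$, and this function is fixed on each window of the corresponding clock. Integrate over $(0,1]$. Apply Jensen's inequality to $\tilde g$ on the whole interval, and to each inner product on its own windows. This yields
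\begin{equation}\label{integrated}
\tilde g(x^+)-\tilde g(x')+\sum_j\ip{\theta_j\xi^j+\eta(y^j-y^{j-1})}{y^j-x'}+\sum_k\Big\langle\frac1KA_i^\top\pi^k+\eta(z^k-z^{k-1}),z^k-x'\Big\rangle\le0 .
\end{equation}
Let $\hat y^j=t_j^{-1}\sum_{l=1}^j\theta_ly^l$, so that $\hat y^{J_i}=x^+$. We have
\[
\hat y^j-\underline y^j=\frac{\theta_j}{t_j}(y^j-y^{j-1}),\qquad\frac{\kappa_i\theta_j^2}{t_j}\le\frac{4\kappa_i}{J_i^2}\le\eta,\qquad\xi^j=\nabla\tilde f(\underline y^j).
\]
Smoothness at $\underline y^j$, followed by convexity, gives
\[
t_j\tilde f(\hat y^j)\le t_{j-1}\tilde f(\hat y^{j-1})+\theta_j\tilde f(x')+\theta_j\ip{\xi^j}{y^j-x'}+\frac\eta2\|y^j-y^{j-1}\|^2,
\]
where the first term on the right is absent for $j=1$. Summing over $j$ shows that the first sum in \eqref{integrated} is at least $\tilde f(x^+)-\tilde f(x')-\frac\eta2\|x'-x\|^2$.

Now restore the index $i$ and sum over the agents. With $Y^2=Z^2+\|z^K-x'\|^2$, we obtain
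\begin{equation}\label{primal}
F(x^+)-F(x')+\frac1K\sum_k\ip{\bm\pi^k}{\mathbf A(z^k-x')}\le\eta\|x'-x\|^2-\frac\eta2Y^2 .
\end{equation}

\emph{Prices.} Let $\bm e^k=\bm c^k-\one\otimes\sum_{j=1}^k\bar\lambda^j$. Then $\bm e^0=0$ and $\bm\pi^k=\one\otimes\bar\lambda^k+\bm e^k-\bm e^{k-1}$. Moreover $\|\bm e^k\|_\perp=\|\bm c^k\|_\perp$, and $\bar e^k=\bar\lambda^{k-1}-\bar\lambda^k$ by \eqref{means}. Splitting off the mean and using \eqref{normal}, we have for any $\bm e$ and $z$
\[
|\ip{\bm e}{\mathbf Az}|\le(\|\bar e\|+\sqrt\nu\|\bm e\|_\perp)\|z\|.
\]
Put $z^{K+1}=x'$ and $D^2=\sum_{k=1}^K\|\bar\lambda^k-\bar\lambda^{k-1}\|^2$. Summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{price}
\sum_{k=1}^K\ip{\bm e^k-\bm e^{k-1}}{\mathbf A(z^k-x')}=\sum_{k=1}^K\ip{\bm e^k}{\mathbf A(z^k-z^{k+1})}\ge-(D+\sqrt\nu\,C)Y .
\end{equation}

\emph{Dual steps.} By \eqref{lupd}, $h^*(\lambda_i^k)-h^*(\lambda')\le\ip{w_i^k-\lambda_i^k/\beta}{\lambda_i^k-\lambda'}$. Average over $i$, apply Jensen's inequality, and separate the means from the deviations:
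\[
h^*(\bar\lambda^k)-h^*(\lambda')\le\ip{\bar w^k-\bar\lambda^k/\beta}{\bar\lambda^k-\lambda'}+\|\bm w^k\|_\perp\|\bl^k\|_\perp-\frac1\beta\|\bl^k\|_\perp^2 .
\]
The last two terms total at most $\frac\beta4\|\bm w^k\|_\perp^2\le\frac m8\|\bm w^k\|_\perp^2$. By \eqref{means},
\[
\bar w^k-\bar\lambda^k/\beta=Az^k-\frac1{m^2}(\bar\lambda^k-\bar\lambda)-\frac2m(\bar\lambda^k-\bar\lambda^{k-1}).
\]
Let $H=h^*+\frac1{2m^2}\|\cdot-\bar\lambda\|^2$. Convexity of the quadratic term gives
\[
H(\bar\lambda^k)-H(\lambda')-\ip{Az^k}{\bar\lambda^k-\lambda'}\le\frac1m\big(\|\lambda'-\bar\lambda^{k-1}\|^2-\|\lambda'-\bar\lambda^k\|^2-\|\bar\lambda^k-\bar\lambda^{k-1}\|^2\big)+\frac m8\|\bm w^k\|_\perp^2 .
\]
Averaging over $k$, we get
\begin{equation}\label{dual}
H(\bar\lambda^+)-H(\lambda')-\frac1K\sum_k\ip{Az^k}{\bar\lambda^k-\lambda'}\le\frac\eta{2m^2}\big(\|\lambda'-\bar\lambda\|^2-D^2\big)+\frac\eta{16}\Omega^2 .
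\end{equation}

\emph{Combination.} Add \eqref{primal} and \eqref{dual}, and use \eqref{price}. The terms $\ip{\bar\lambda^k}{Az^k}$ cancel, leaving
\[
\cL_m(x^+,\lambda')-\cL_m(x',\bar\lambda^+)\le\eta\|x'-x\|^2+\frac\eta{2m^2}\|\lambda'-\bar\lambda\|^2+\mathcal E,
\]
where
\[
\mathcal E=\frac\eta2\Big(\frac{D+\sqrt\nu\,C}mY-Y^2-\frac{D^2}{m^2}\Big)+\frac\eta{16}\Omega^2 .
\]
Apply $sY\le s^2+Y^2/4$ with $s=D/m$ and with $s=\sqrt\nu\,C/m$. Since $Y\ge Z$, Lemma~\ref{disagree} gives
\[
\mathcal E\le-\frac\eta4Z^2+\eta\Big(\frac1{450}+\frac1{36}\Big)(E+Z)^2\le\frac\eta8(E^2-Z^2)\le\frac\eta4E^2-8E_+^2 .
\]
The last step uses $Z^2\ge E_+^2/\eta^2-E^2$. \qed

\section{Proof of Lemma~\ref{descent}}\label{app:descent}
Let $\lambda^\circ$ minimize $\phi_m$ and put $x^\circ=x(\lambda^\circ)$. The condition $0\in\partial\phi_m(\lambda^\circ)$ says that $(x^\circ,\lambda^\circ)$ is a saddle point of $\cL_m$. Strong convexity in the first argument and strong concavity in the second give, for $\lambda'\in\dom h^*$,
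\[
-\phi_m(\lambda')+\tfrac12\|x^\circ-x(\lambda')\|^2\le\cL_m(x^\circ,\lambda')\le-\phi_m(\lambda^\circ)-\frac1{2m^2}\|\lambda'-\lambda^\circ\|^2 .
\]
Thus
\begin{equation}\label{growth}
\phi_m(\lambda')-\min\phi_m\ge\tfrac12\|x(\lambda')-x^\circ\|^2+\frac1{2m^2}\|\lambda'-\lambda^\circ\|^2 .
\end{equation}
The same argument for $\cL$ gives $G\ge\frac12\|x(\bar\lambda)-x^*\|^2$. Hence $\|x-x^*\|^2\le4(R+G)\le4\Psi$.

Let $T=\phi_m(\bar\lambda^+)-\min\phi_m+\frac12\|x^+-x^\circ\|^2$. Apply Lemma~\ref{epoch} with $x'=x(\bar\lambda^+)$ and $\lambda'=\lambda^\circ$. We have $\cL_m(x',\bar\lambda^+)=-\phi_m(\bar\lambda^+)$ and $\cL_m(x^+,\lambda^\circ)\ge-\min\phi_m+\frac12\|x^+-x^\circ\|^2$. Therefore
\[
T+8E_+^2\le\eta\|x(\bar\lambda^+)-x\|^2+\frac\eta{2m^2}\|\lambda^\circ-\bar\lambda\|^2+\frac\eta4E^2 .
\]
Now
\[
\|x(\bar\lambda^+)-x\|^2\le3\|x(\bar\lambda^+)-x^\circ\|^2+3\|x^\circ-x(\bar\lambda)\|^2+6R .
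\]
Using \eqref{growth} at $\bar\lambda^+$ and at $\bar\lambda$, we obtain $T+8E_+^2\le6\eta(T+\Gamma+R+E^2)$. Since $\eta=1/64$, this implies
\[
T+8E_+^2\le\tfrac19(\Gamma+R+E^2).
\]
By \eqref{growth} again, $R_+\le\|x^+-x^\circ\|^2+\|x^\circ-x(\bar\lambda^+)\|^2\le2T$. Consequently,
\begin{align*}
\Psi_++\frac1{2m^2}\|\bar\lambda^+-\bar\lambda\|^2&=\phi_m(\bar\lambda^+)-\phi^*+R_++E_+^2\\
&\le G-\Gamma+3T+E_+^2\le\Psi-\tfrac23(\Gamma+R+E^2).
\end{align*}
This proves the lemma. \qed

\section{Proof of Theorem~\ref{necessity}(ii)}\label{app:npga}
The symbols for step-sizes and matrices in this appendix are those of \cite{npga}. Write $f(x)=\sum_if_i(x_i)$ and $g(x)=\sum_ig_i(x_i)$. NPGA maps $\zeta=(x,\bl,\bm y)$ to $\mathcal T\zeta=(x^+,\bl^+,\bm y^+)$ by
\begin{align*}
x^+&=\prox_{\alpha g}\big(x-\alpha(\nabla f(x)+\mathbf A^\top\bl)\big),&
\bm v&=\bl-\mathbf C\bl-\mathbf B\bm y+\beta\mathbf A\big(x^++\theta(x^+-x)\big),\\
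\bm y^+&=\bm y+\gamma\mathbf B\bm v,&
\lambda_i^+&=\prox_{\beta h^*/n}\big((\mathbf D\bm v)_i\big).
\end{align*}
Here $\alpha,\beta,\gamma>0$ and $\theta\ge0$. The matrices $\mathbf B,\mathbf C,\mathbf D$ are the Kronecker products with $I_p$ of symmetric matrices satisfying $\mathrm{Null}(B)=\mathrm{span}(\one)$, $C\one=0$ and $D\one=\one$. At a fixed point, $\mathbf B\bm v=0$, so $\bl=\one\otimes\lambda$ for some $\lambda$. Then $x=x(\lambda)$, and averaging the equation for $\bm v$ gives $Ax\in\partial h^*(\lambda)$. Hence $\lambda\in\Lambda^*$.

Now let $\phi(\lambda)\le\phi^*+r$ and $\xi\in\partial\phi(\lambda)$. Choose $\bm y$ with
\[
\mathbf B\bm y=\beta\Big(\mathbf Ax(\lambda)-\one\otimes\frac1nAx(\lambda)\Big),
\]
which is possible because the right-hand side has mean zero. Put $\zeta=(x(\lambda),\one\otimes\lambda,\bm y)$. Then $x^+=x(\lambda)$, $\bm y^+=\bm y$ and
\[
\lambda_i^+=\prox_{\beta h^*/n}\Big(\lambda+\frac\beta nAx(\lambda)\Big),\qquad\text{whereas}\qquad\lambda=\prox_{\beta h^*/n}\Big(\lambda+\frac\beta n\big(Ax(\lambda)+\xi\big)\Big).
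\]
Thus $\|\mathcal T\zeta-\zeta\|\le\beta\|\xi\|/\sqrt n$.

Fix $k$ with $c_0q^k\le\frac12$. The map $\mathcal T$ is Lipschitz, say with constant $L$. By the hypothesis and the triangle inequality,
\[
\sqrt n\,\dist(\lambda,\Lambda^*)\le\dist(\zeta,\Fix\mathcal T)\le2\|\mathcal T^k\zeta-\zeta\|\le2\sum_{j=0}^{k-1}L^j\cdot\frac{\beta\|\xi\|}{\sqrt n}.
\]
Lemma~\ref{eb} now gives \eqref{QG} on level $r$. \qed

\end{document}
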